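\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Sub}{\textnormal{Sub}}
\newcommand{\Ann}{\textnormal{Ann}}
\newcommand{\LL}{$(\mathsf{L}_2)$}
\newcommand{\LLL}{$(\mathsf{L}_{1+1})$}

\begin{document}

\title[Modules with countably many submodules]{Modules with countably many submodules: an elementary proof of Cornulier's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13C05; Secondary 13E05, 13E10, 54G12}

\begin{abstract}
Cornulier characterized the modules over a countable noetherian commutative ring that have only countably many submodules. We give a short self-contained proof, which uses no Matlis duality, no completion and no dimension theory. With one more lemma, it shows that over an arbitrary noetherian commutative ring the same conditions characterize the modules whose space of submodules is scattered. This answers a question of Cornulier.
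\end{abstract}
\maketitle

\section{Introduction}

Throughout, $A$ is a {\bf noetherian commutative} ring with unit, and modules are $A$-modules. Finite sets count as countable. The set of submodules of $M$ is written $\Sub(M)$.

In 1956, Boyer \cite{Boy} determined the abelian groups that have countably many subgroups. Cornulier \cite{Cor} extended this from $\mathbf{Z}$ to all countable noetherian rings. His answer involves three conditions.

\begin{defn}
A module $M$
\begin{itemize}
\item is {\em minimax} if $M/N$ is artinian for some noetherian submodule $N$;
\item has Property {\LL} if no artinian quotient of $M$ has an increasing chain of submodules of order type $\omega^2$;
\item has Property {\LLL} if $P\oplus P$ is not a subquotient of $M$ for any artinian module $P$ of infinite length.
\end{itemize}
\end{defn}

\begin{thm}[{Cornulier \cite[Theorem 1.9]{Cor}}]\label{main}
Assume that $A$ is countable, and let $M$ be an $A$-module. If $M$ is minimax and has Properties {\LL} and {\LLL}, then $\Sub(M)$ is countable. In all other cases $\Sub(M)$ has cardinality at least $2^{\aleph_0}$, and exactly $2^{\aleph_0}$ when $M$ is countable.
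\end{thm}

The proof in \cite{Cor}, the only earlier one I know of, passes by Matlis duality to finitely generated modules over complete local rings and sorts them by Krull dimension. Dimension at least two is handled with the principal ideal theorem, and dimension one by transfinite induction on ordinal length. The necessity of being minimax relies on a theorem of V\'amos \cite{Vam}, which also rests on Matlis duality.

The proof given here needs none of these tools. It assumes only basic facts on chain conditions and length, the Chinese remainder theorem, and the compactness of $2^M$. It has two ideas.
\begin{itemize}
\item Let $Q$ be a module with an essential socle of finite length and fewer than $2^{\aleph_0}$ submodules. An isolated point in a family of kernels provides a single scalar $x\in A$ that is locally nilpotent on $Q$ and has a kernel of finite length. The lengths of the kernels of the $x^n$ on any submodule are then eventually an affine function of $n$. This shows at once that $Q$ is artinian and has no chain of type $\omega^2$.
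\item Conversely, a module satisfying the three conditions is built from a noetherian one by finitely many very small extensions. At each step, Property {\LLL} allows at most one complement that is not finitely generated, so the count is immediate.
\end{itemize}

A topological space is {\em scattered} if each of its nonempty subsets has an isolated point. Give $\Sub(M)$ the topology induced by the product topology of $2^M$. Cornulier showed that the three conditions are necessary for $\Sub(M)$ to be scattered, whether or not $A$ is countable, and asked whether they are sufficient \cite[Proposition 5.2 and the lines after it]{Cor}. A short addition to our proof shows that they are.

\begin{thm}\label{scat}
Let $M$ be a module over a noetherian commutative ring of any cardinality. The space $\Sub(M)$ is scattered if and only if $M$ is minimax and has Properties {\LL} and {\LLL}.
\end{thm}

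Several ingredients come from earlier work, although all are proved below. The use of isolated points is taken from \cite{Cor}; for abelian groups, see also \cite{CGP}. More precisely, the first paragraph of the proof of Proposition \ref{nec} follows \cite[Corollary 3.5]{Cor}. The perturbations in Lemmas \ref{scalar} and \ref{square} are dual to those of \cite[Proposition 4.5 and Lemma 4.9]{Cor}, and Lemma \ref{series} is part of \cite[Proposition 1.6]{Cor}. Lemma \ref{layers} is classical (see \cite{Mat}). Lemma \ref{hilbert} is in substance the one-variable case of the theory of Hilbert functions and dimension of artinian modules, due to Kirby \cite{Kir} and Roberts \cite{Rob}; its artinian conclusion is a special case of a criterion of Melkersson \cite{Mel}. The simplification comes from combining Lemmas \ref{scalar} and \ref{hilbert}, and from Lemma \ref{unique}.

\medskip
{\bf Outline.} Two standard lemmas are proved in \S\ref{prelim}. The necessity of the three conditions is the subject of \S\ref{s_nec}. Their sufficiency, and with it Theorem \ref{main}, is obtained in \S\ref{s_main}. Theorem \ref{scat} is proved in \S\ref{s_unc}, which is not needed for Theorem \ref{main}.

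\section{Preliminaries}\label{prelim}

For an ideal or an element $I$ of $A$, let $M[I]$ be the submodule of elements of $M$ killed by $I$. Length is denoted by $\ell$.

\subsection*{The space of submodules}

The set $\Sub(M)$ is closed in $2^M$, hence compact. A point $N$ of a subset $X\subset\Sub(M)$ is isolated in $X$ exactly when there is a finite set $F\subset M$ such that
\[H\in X\ \text{ and }\ H\cap F=N\cap F\quad\Longrightarrow\quad H=N.\]
We then say that $F$ {\em isolates} $N$ in $X$.

If $\Sub(M)$ is scattered, so is $\Sub(M')$ for every subquotient $M'$ of $M$, since taking inverse images is a continuous injection $\Sub(M')\to\Sub(M)$.

\begin{lem}\label{tree}
If $\Sub(M)$ is not scattered, then it has at least $2^{\aleph_0}$ elements.
\end{lem}
\begin{proof}
Let $X\subset\Sub(M)$ be nonempty with no isolated point. A clopen set meeting $X$ contains two distinct members of $X$. If $v\in M$ lies in exactly one of them, the conditions $v\in H$ and $v\notin H$ split this clopen set into two disjoint clopen sets, both meeting $X$. Starting from $\Sub(M)$ and iterating, we get a binary tree of nonempty clopen sets. The intersections along its $2^{\aleph_0}$ branches are pairwise disjoint, and are nonempty by compactness.
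\end{proof}

\subsection*{Finitely cogenerated modules}

The socle of a module is the sum of its simple submodules. A module is {\em finitely cogenerated} if its socle has finite length and meets every nonzero submodule nontrivially. Artinian modules clearly have this property.

\begin{lem}\label{layers}
Let $Q$ be a finitely cogenerated module. There is an ideal $J$ such that $Q=\bigcup_{n\ge1}Q[J^n]$ and every $Q[J^n]$ has finite length.
\end{lem}
\begin{proof}
Let $S$ be the socle of $Q$, and let $J=(a_1,\dots,a_r)$ be the annihilator of $S$. As $J$ is a finite intersection of maximal ideals, $A/J$ is a finite product of fields. So $Q[J]$ is semisimple, and $Q[J]=S$. The map $v\mapsto(a_1v,\dots,a_rv)$ sends $Q[J^{n+1}]$ into $Q[J^n]^r$ with kernel $S$. By induction, every $Q[J^n]$ has finite length.

Let $v\in Q$ and $a\in J$. Since $A$ is noetherian, $\Ann(a^nv)=\Ann(a^{n+1}v)$ for some $n$. If $a^nv\ne0$, there is $b\in A$ with $0\ne ba^nv\in S$; then $b$ kills $a^{n+1}v$ but not $a^nv$, a contradiction. Thus $v$ is killed by a power of each $a_i$, hence by a power of $J$.
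\end{proof}

\section{Modules with a scattered space of submodules}\label{s_nec}

\subsection{Reduction to one scalar}

We say that $x\in A$ is {\em locally nilpotent} on $Q$ if $Q=\bigcup_nQ[x^n]$.

\begin{lem}\label{scalar}
Let $Q$ be finitely cogenerated, with $\Sub(Q)$ scattered. Then there is $x\in A$, locally nilpotent on $Q$, such that $Q[x]$ has finite length.
\end{lem}
\begin{proof}
Take $J$ as in Lemma \ref{layers}; all its elements are locally nilpotent on $Q$. In the family $\{Q[x]:x\in J\}$, some member $Q[x]$ is isolated by a finite set $F$. Choose $n\ge1$ with $J^nF=0$, and let $y\in J^n$. The scalars $x$ and $x+y$ agree on $F$, so $Q[x+y]\cap F=Q[x]\cap F$. Hence $Q[x+y]=Q[x]$, which implies that $y$ kills $Q[x]$. Therefore $Q[x]$ lies in $Q[J^n]$ and has finite length.
\end{proof}

\begin{lem}\label{hilbert}
Suppose that $x\in A$ is locally nilpotent on a module $Q$ and that $Q[x]$ has finite length. Then $Q$ is artinian and has no chain of submodules of type $\omega^2$.
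\end{lem}
\begin{proof}
Put $d=\ell(Q[x])$, and let $H$ be a submodule of $Q$. Multiplication by $x$ embeds $H[x^{n+2}]/H[x^{n+1}]$ into $H[x^{n+1}]/H[x^n]$. So the lengths $\ell(H[x^{n+1}]/H[x^n])$, for $n\ge0$, form a nonincreasing sequence in $\{0,\dots,d\}$. Let $r(H)$ be its eventual value. Summing, we find an integer $c(H)\ge0$ such that
\[\ell(H[x^n])=r(H)\,n+c(H)\qquad\text{for all large }n.\]
If $H\subsetneq H'$, local nilpotence gives $H[x^n]\subsetneq H'[x^n]$ for all large $n$. Hence $(r(H),c(H))<(r(H'),c(H'))$ in the lexicographic order. We have thus a strictly increasing map from $\Sub(Q)$ to $\{0,\dots,d\}\times\mathbf{N}$, which is well-ordered of type $\omega\cdot(d+1)<\omega^2$. Both assertions follow.
\end{proof}

\subsection{Squares}

\begin{lem}\label{square}
If $P$ is artinian and $\Sub(P\oplus P)$ is scattered, then $P$ has finite length.
\end{lem}
\begin{proof}
Apply Lemma \ref{layers} to $P$ to get an ideal $J$. Among the graphs $\Gamma_a=\{(v,av):v\in P\}$, for $a\in A$, some $\Gamma_a$ is isolated by a finite set $F\subset P\oplus P$. Choose $n\ge 1$ with $J^nF=0$. For $y\in J^n$ we have $\Gamma_{a+y}\cap F=\Gamma_a\cap F$, so $\Gamma_{a+y}=\Gamma_a$, that is, $yP=0$. Hence $P=P[J^n]$ has finite length.
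\end{proof}

\subsection{Necessity of the three conditions}

\begin{prop}\label{nec}
If $\Sub(M)$ is scattered, then $M$ is minimax and has Properties {\LL} and {\LLL}.
\end{prop}
\begin{proof}
Let a finite set $F$ isolate some $N$ in $\Sub(M)$. The submodule generated by $N\cap F$ has the same intersection with $F$ as $N$, so equals $N$. Thus $N$ is noetherian. Moreover, every submodule strictly containing $N$ meets $F\smallsetminus N$. So $M/N$ has finitely many nonzero cyclic submodules $C_1,\dots,C_k$ such that every nonzero submodule contains one of them. The minimal ones among the $C_i$ are precisely the simple submodules of $M/N$, and it follows that $M/N$ is finitely cogenerated.

Recall that all subquotients of $M$ have a scattered space of submodules. By Lemmas \ref{scalar} and \ref{hilbert}, every finitely cogenerated quotient of $M$ is artinian and has no chain of type $\omega^2$. Applied to $M/N$, this shows that $M$ is minimax. Applied to an arbitrary artinian quotient, it gives {\LL}. Finally, {\LLL} follows from Lemma \ref{square}.
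\end{proof}

\section{Proof of Theorem \ref{main}}\label{s_main}

\begin{lem}\label{series}
Let $M$ be minimax with Property {\LL}. There are submodules $M_0\subset M_1\subset\dots\subset M_k=M$ such that $M_0$ is noetherian and all proper submodules of each $M_{i+1}/M_i$ have finite length.
\end{lem}
\begin{proof}
Choose $M_0$ noetherian with $M/M_0$ artinian. If $M/M_i$ has finite length, put $M_{i+1}=M$ and stop. Otherwise, choose $M_{i+1}\supset M_i$ minimal such that $M_{i+1}/M_i$ has infinite length. In the latter case $M_{i+1}/M_i$ is artinian of infinite length, so is not noetherian, and has a chain of proper submodules of type $\omega$. If the process never stopped, these chains placed end to end would give a chain of type $\omega^2$ in $M/M_0$.
\end{proof}

\begin{lem}\label{unique}
Let $M$ have Property {\LLL}, and let $K\subset N\subset M$ be submodules. Assume that all proper submodules of $M/N$ have finite length. Then there is at most one submodule $H$ of $M$ such that $H\cap N=K$ and $H/K$ is not finitely generated.
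\end{lem}
\begin{proof}
Passing to $M/K$, we may assume $K=0$. Any such $H$ embeds into $M/N$ with an image of infinite length, which must be all of $M/N$. So $M=H\oplus N$, and $H\simeq M/N$ is artinian.

A second such submodule would be another complement of $N$, hence the graph of a nonzero homomorphism $f:H\to N$. The kernel of $f$ is a proper submodule of $H$, so has finite length. Thus $P=f(H)$ is artinian of infinite length. But the submodule $H\oplus P$ of $M$ maps onto $P\oplus P$, contradicting {\LLL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $M$ satisfies the three conditions. Since $A$ is countable, so are all finitely generated modules and, by Lemma \ref{layers}, all artinian modules. Hence $M$ is countable, and each of its subquotients has only countably many finitely generated submodules.

Take a series $(M_i)$ as in Lemma \ref{series}. As $M_0$ is noetherian, $\Sub(M_0)$ is countable. Assume that $\Sub(M_i)$ is countable, and fix $K\in\Sub(M_i)$. By Lemma \ref{unique}, the submodules $H$ of $M_{i+1}$ with $H\cap M_i=K$ correspond, with at most one exception, to finitely generated submodules of $M_{i+1}/K$. There are therefore countably many of them for each $K$, and $\Sub(M_{i+1})$ is countable. By induction, $\Sub(M)$ is countable.

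If one of the conditions fails, then $\Sub(M)$ is not scattered by Proposition \ref{nec}, and so has at least $2^{\aleph_0}$ elements by Lemma \ref{tree}. When $M$ is countable, the inclusion $\Sub(M)\subset2^M$ gives equality.
\end{proof}

\section{Uncountable rings}\label{s_unc}

The countability of $A$ was used only in the last proof, to count finitely generated submodules. The next lemma replaces that count.

\begin{lem}\label{fg}
Let $Y$ be a closed subset of $\Sub(M)$ whose members, with at most one exception, are finitely generated. Then $Y$ is scattered.
\end{lem}
\begin{proof}
Let $X\subset Y$ be nonempty; we may assume it has at least two points. Choose a clopen subset $U$ of $\Sub(M)$ that meets $X$ and omits the exceptional member, if there is one. An ascending sequence in the closed set $Y\cap U$ converges to its union. This union thus lies in $Y\cap U$ and is finitely generated, so the sequence is stationary. Consequently $X\cap U$ has a maximal element $H$. Since $H$ is finitely generated, $\{H'\in U:H'\supset H\}$ is open, and it meets $X$ only in $H$.
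\end{proof}

\begin{proof}[Proof of Theorem \ref{scat}]
Necessity is Proposition \ref{nec}. Conversely, assume the three conditions and take $(M_i)$ as in Lemma \ref{series}. By Lemma \ref{fg}, $\Sub(M_0)$ is scattered. Suppose that $\Sub(M_i)$ is scattered, and consider the continuous map
\[\pi:\Sub(M_{i+1})\to\Sub(M_i),\qquad H\mapsto H\cap M_i.\]
Through $H\mapsto H/K$, the fiber $\pi^{-1}(K)$ is homeomorphic to the closed subset of $\Sub(M_{i+1}/K)$ formed by the submodules that meet $M_i/K$ trivially. It is therefore scattered, by Lemmas \ref{unique} and \ref{fg}.

Given a nonempty $X\subset\Sub(M_{i+1})$, choose $K$ isolated in $\pi(X)$. The set $X\cap\pi^{-1}(K)$ is nonempty and open in $X$, and it has an isolated point, which is then isolated in $X$. So $\Sub(M_{i+1})$ is scattered, and we conclude by induction.
\end{proof}

\end{document}
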